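# The Plancherel formula for the Bethe ansatz on a Weyl alcove

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove completeness, orthogonality and Gaudin's determinant norm formula for the Bethe wave functions on a Weyl alcove with repulsive walls. The theorem holds for every irreducible reduced root system, every admissible period lattice and every finite-dimensional unitary spin module, both in the continuum and on a lattice. Its scalar cases settle conjectures of Emsiz and of van Diejen and Emsiz. In the continuum we also compute the heat kernel and prove completeness for all real couplings. This includes the attractive Lieb–Liniger and Yang–Gaudin gases on a circle.

## 1. Introduction

Weyl orbit functions are the sines and cosines of an alcove. Hrivnák and Motlochová [HM] proved their discrete orthogonality and completeness on dual-root lattices, and asked for an extension to Macdonald-type polynomials.

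Orbit functions satisfy Neumann or Dirichlet conditions, so reflection in a wall changes a wave by at most a sign. For the intermediate Robin conditions, reflection multiplies a wave by a phase that depends on its frequency. The eigenfunctions are then Bethe wave functions [LL, Y, G, GS], and on a lattice they are Hall–Littlewood polynomials. Their frequencies solve nonlinear Bethe equations. The basic question is whether Fourier analysis survives: do these functions form an orthogonal basis, with norms given by Gaudin's determinant?

**Previously known results.**

- *Continuum, scalar, repulsive.* In type A, Korepin [Ko] proved the norm formula, and Dorlas [Do] proved orthogonality and completeness. For general root systems, Emsiz [E] proved completeness of the eigenfunctions constructed in [EOS1], and stated orthogonality and the norm formula as conjectures. The norm formula was checked in rank at most 3 [BDM]. Orthogonality was proved for the hyperoctahedral alcove [DE2].
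- *Lattice, scalar.* Completeness is known for all reduced root systems [DE1, DEZ]. Orthogonality and the norm formula were conjectured in [DE1, §8]. Orthogonality is known in type A [D1] and for a hyperoctahedral model [DE2]. Van Diejen [D2] proved the type A norm formula in November 2026.
- *With spin.* Emsiz, Opdam and Stokman [EOS2] derived the Bethe equations for all root systems and spin modules. Norm formulas for particular spin models are known from the nested algebraic Bethe ansatz, but I know of no general completeness theorem or norm formula.
- *Attractive couplings.* The scalar Plancherel formula is known for finite Weyl groups, which includes bosons on the line [HO, PS]. The completeness theorems [Do, E] for the periodic problem require repulsion.

**What is new.** Theorem A is the full Plancherel formula in the repulsive case, with arbitrary spin. It contains the conjectures of [E] and [DE1]. Theorem B gives the heat kernel for all real couplings. Theorem C proves completeness and orthogonality for all real couplings, and extends the norm formula to complex Bethe roots.

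**Method.** We sum the reflected waves over the whole affine Weyl group and evaluate the sum in two ways. A contour shift shows that it is the identity kernel or the heat kernel. For finite Weyl groups this idea appears in [HO, TW, PS], and there are related winding sums for particle processes on a ring in [LSW]. Poisson summation then turns the sum into one over Bethe roots. Scalar Poisson summation was used in type A in [D2], and formally in [UKR]. Here we need an operator-valued version, which rests on the fact that the entries of the operator-valued Gaudin matrix commute.

## 2. Statement of results

Let $V$ be a Euclidean space of dimension $n$, with $\langle\cdot,\cdot\rangle$ extended bilinearly to $V_{\mathbb C}$. Hilbert space inner products are written $(\cdot,\cdot)$ and are linear in the first argument.

Let $R\subset V$ be an irreducible reduced crystallographic root system, not necessarily spanning $V$, with Weyl group $W_0$. Fix $c>0$ and a full lattice $\Gamma\subset V$ such that $c\alpha^\vee\in\Gamma$ and $\langle\alpha,\Gamma\rangle\subset c\mathbb Z$ for all $\alpha\in R$. Put $W=W_0\ltimes\Gamma$. We write $[\gamma]$ for translation by $\gamma$, and $w'$ for the linear part of $w\in W$.

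The alcove is
$$A=\{x\in V:\ 0<\langle\alpha,x\rangle<c\ \text{ for all }\alpha\in R^+\}.$$
Its walls $A_j$ have inward normals $\alpha_j\in R$ and reflections $s_j$. If $\Omega$ is the stabilizer of $A$ in $W$, then $W=\Omega\ltimes\langle s_j\rangle$. The length $\ell(w)$ is the number of hyperplanes $\langle\alpha,x\rangle\in c\mathbb Z$ separating $A$ from $w^{-1}A$. Parameters $k_j$ or $t_j$ are always assumed equal for reflections that are conjugate in $W$.

### 2.1 The continuum model

Let $w\mapsto T_w$ be a unitary representation of $W$ on a finite-dimensional space $M$, and put $E_j=(1+T_j)/2$. Let $k_j\in\mathbb R$, and write $\alpha^\circ=\alpha^\vee$.

Fix a bounded open polyhedral fundamental domain $D\subset A$ for $\Omega$. Let $\mathcal H$ be the space of functions $f:A\to M$ with $f(\omega x)=T_\omega f(x)$ for $\omega\in\Omega$ and $\|f\|^2=\int_D|f|^2<\infty$. Let $H$ be $-\Delta$ with boundary conditions
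$$(1-E_j)f=0,\qquad E_j(\partial_{\alpha_j^\vee}f-k_jf)=0\qquad\text{on }A_j. \tag{1}$$

Precisely, $H$ is the operator of the quadratic form
$$\int_{A/\Omega}|\nabla f|^2+\int_{\partial A/\Omega}\tilde k\,|f|^2,\qquad \tilde k=k_j/|\alpha_j^\vee|\ \text{ on }A_j,$$
defined on equivariant $H^1$ functions with $E_jf=f$ on $A_j$. By the trace inequality, the boundary term is form-bounded with relative bound zero. So $H$ is self-adjoint and bounded below, with compact resolvent. By Green's formula, an equivariant function that is smooth on $\bar A$ lies in the domain of $H$ exactly when it satisfies (1).

For $R=A_{n-1}\subset\mathbb R^n$ and $\Gamma=c\mathbb Z^n$, this is $-\Delta+2k\sum_{i<j}\delta(x_i-x_j)$ on a circle of length $c$. The trivial module gives the Lieb–Liniger gas. The module $(\mathbb C^N)^{\otimes n}$, with or without a sign twist, gives the $N$-component Yang–Gaudin gases.

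### 2.2 The lattice model

Let $X\supset\Gamma$ be a $W$-stable lattice. Suppose given a $W_0$-equivariant choice of vectors $\alpha^\circ\in X\cap\mathbb R_{>0}\alpha$ such that $s_jx-x\in\mathbb Z\alpha_j^\circ$ for all $x\in X$ and all $j$. This includes the twisted and untwisted models of [DEZ].

Let $t_j\in(-1,1)$. The Hecke algebra of $W$ has basis $T_w$ and relations $(T_j-t_j)(T_j+1)=0$, where $T_j=T_{s_j}$, and $T_{w_1}T_{w_2}=T_{w_1w_2}$ when lengths add. Let $M$ be a finite-dimensional module on which the $T_j$ are self-adjoint and the $T_\omega$, $\omega\in\Omega$, are unitary. Then $E_j=(1+T_j)/(1+t_j)$ is an orthogonal projection. The trivial module is $T_w\mapsto t_w$, where $t_{s_j}=t_j$ and $t_\omega=1$.

Let $\Lambda\subset X\cap\bar A$ be a set of representatives for $X/W$. For $x\in\Lambda$ with stabilizer $W_x$, put
$$W_x(t)=\sum_{w\in W_x}t_w,\qquad M^x=\{m:\ T_wm=t_wm\ \text{ for all }w\in W_x\}.$$
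We have $W_x(t)>0$ by Macdonald's product formula [M]. Set
$$\mathcal H=\bigoplus_{x\in\Lambda}M^x,\qquad \|f\|^2=\sum_{x\in\Lambda}\frac{|f(x)|^2}{W_x(t)}.$$

### 2.3 Bethe functions

The following notation treats both models at once. A star on a lattice denotes its dual.

| | continuum | lattice |
|---|---|---|
| frequency space $\Xi$ | $V$ | $V/2\pi X^*$ |
| measure $d\mu$ on $\Xi$ | $(2\pi)^{-n}d\xi$ | Haar probability measure |
| $v$ | $\operatorname{vol}(V/\Gamma)$ | $[X:\Gamma]$ |
| $b_j(u)$ | $\dfrac{u+ik_j}{u-ik_j}$ | $\dfrac{t_j-e^{-iu}}{1-t_je^{-iu}}$ |
| $\sigma_j(u)=i\frac{d}{du}\log b_j(u)$ | $\dfrac{2k_j}{u^2+k_j^2}$ | $\dfrac{1-t_j^2}{1-2t_j\cos u+t_j^2}$ |

The *repulsive case* means the lattice model, or the continuum model with all $k_j>0$. In this case $\sigma_j>0$ on $\mathbb R$.

Put $r_j(u)=b_j(u)E_j-(1-E_j)$. There is a unique meromorphic family of operators $J_w(\xi)$, $w\in W$, such that
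$$J_{s_j}(\xi)=r_j(\langle\xi,\alpha_j^\circ\rangle),\qquad J_\omega=T_\omega,\qquad J_{w_1w_2}(\xi)=J_{w_1}(w_2'\xi)\,J_{w_2}(\xi). \tag{2}$$
This is the standard cocycle of normalized intertwiners. For the continuum see [EOS2, §3.3]. For the lattice, the braid relations are [Lu, Prop. 5.2], applied to the rank-two root systems with bases $\{\alpha_i^\circ,\alpha_j^\circ\}$. The identity $r_j(u)r_j(-u)=1$ and compatibility with $\Omega$ are immediate. For real $\xi$, each $J_w(\xi)$ is unitary.

Define
$$\Psi_\xi(x)=\sum_{w\in W_0}e^{i\langle w\xi,x\rangle}J_w(\xi),\qquad Z_\gamma(\xi)=e^{i\langle\xi,\gamma\rangle}J_{[-\gamma]}(\xi).$$
By (2), for $w\in W_0$ and $\gamma,\delta\in\Gamma$,
$$Z_{\gamma+\delta}=Z_\gamma Z_\delta,\qquad Z_{w\gamma}(w\xi)J_w(\xi)=J_w(\xi)Z_\gamma(\xi),\qquad \Psi_{w\xi}J_w(\xi)=\Psi_\xi. \tag{3}$$

The *Bethe equations* are $Z_\gamma(\xi)m=m$ for all $\gamma\in\Gamma$. Let $N_\xi\subset M$ be their solution space.

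For $\xi\in\Xi$, let $\Pi_\xi$ be the orthogonal projection onto $N_\xi$, and let $S_\xi$ be the stabilizer of $\xi$ in $W_0$. This group acts on $N_\xi$ through $J_w(\xi)$. Let $M_\xi\subset N_\xi$ be its space of fixed vectors.

In the repulsive case, $M_\xi=0$ whenever some $\langle\xi,\alpha^\circ\rangle$ vanishes (modulo $2\pi$ on the lattice). Indeed, $J_{s_\alpha}(\xi)$ is then conjugate to some $r_j(0)=-1$. In the continuum, every other $\xi$ has $S_\xi=1$.

The *Gaudin matrix* has entries in $\operatorname{End}(N_\xi)$:
$$B_\xi(\gamma,\eta)=-i\,\Pi_\xi\,(\partial_\eta Z_\gamma)(\xi)\,\Pi_\xi\qquad(\gamma\in\Gamma,\ \eta\in V).$$
Proposition 3 shows that, in the repulsive case, it extends to a symmetric bilinear form on $V$ with commuting values. So its determinant $\det B_\xi$ in an orthonormal basis of $V$ is a well-defined operator. It is positive and preserves $M_\xi$.

### 2.4 The theorems

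**Theorem A (Plancherel formula).** *In the repulsive case, the set $\{\xi\in\Xi:N_\xi\neq0\}$ is closed and discrete. There is an orthogonal decomposition*
$$\mathcal H=\bigoplus_{\xi\in\Xi/W_0}\Psi_\xi M_\xi,$$
*and for $m,\tilde m\in M_\xi$,*
$$(\Psi_\xi m,\Psi_\xi\tilde m)=v\,|S_\xi|\,\big((\det B_\xi)m,\tilde m\big).$$
*In the continuum, $H$ acts on $\Psi_\xi M_\xi$ by $|\xi|^2$.*

The other two theorems concern the continuum model with arbitrary real $k_j$. For $w\in W$, let $I(w)\subset R$ be the set of gradients $\beta$ of the affine roots $\langle\beta,\cdot\rangle+lc$, $l\in\mathbb Z$, that are positive on $A$ and negative on $w^{-1}A$.

**Theorem B (heat kernel).** *Fix $\kappa>\max_j|k_j|$. For each $w$, choose $\eta_w\in V$ with $\langle\eta_w,\beta^\vee\rangle\le-2\kappa$ for all $\beta\in I(w)$. Then for $\tau>0$ we have $e^{-\tau H}f(x)=\int_DK_\tau(x,y)f(y)\,dy$, where*
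$$K_\tau(x,y)=\sum_{w\in W}\frac1{(2\pi)^n}\int_{V+i\eta_w}e^{-\tau\langle\xi,\xi\rangle+i\langle\xi,\,w^{-1}x-y\rangle}J_w(\xi)\,d\xi. \tag{4}$$
*The series converges absolutely on $\bar A\times\bar A$. If all $k_j>0$, one may also take $\eta_w=0$.*

Let $\mathcal I$ be the algebra of real $W_0$-invariant polynomials on $V$, and write $\hat p=p(-i\nabla)$. For $\xi\in V_{\mathbb C}$ put
$$\mathcal E_\xi=\{f\in\operatorname{Dom}H:\ \hat pf=p(\xi)f\ \text{ on }A\text{ for all }p\in\mathcal I\}.$$
Call $\xi$ *nonsingular* if $d_k(\xi)\ne0$, where
$$d_k(\xi)=\prod_j\prod_{\alpha\in W_0\alpha_j}\langle\xi,\alpha^\vee\rangle\big(\langle\xi,\alpha^\vee\rangle-ik_j\big).$$

For trivial $M$ we use the normalized Bethe function
$$\phi_\xi(x)=\frac1{|W_0|}\sum_{w\in W_0}\mathbf c(w\xi)e^{i\langle w\xi,x\rangle},\qquad \mathbf c(\xi)=\prod_{\alpha\in R^+}\frac{\langle\xi,\alpha^\vee\rangle-ik_\alpha}{\langle\xi,\alpha^\vee\rangle},$$
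where $k_\alpha$ is the coupling attached to the linear reflection $s_\alpha$. It equals $\mathbf c(\xi)\Psi_\xi/|W_0|$. In this case $B_\xi(\gamma,\eta)=-i\partial_\eta\log Z_\gamma(\xi)$ makes sense for every nonsingular complex $\xi$.

**Theorem C (all real couplings).**

**(a)** *For every $k$, the space $\mathcal H$ is the orthogonal sum of the $\mathcal E_\xi$, $\xi\in V_{\mathbb C}/W_0$. If $\mathcal E_\xi\ne0$, then $\bar\xi\in W_0\xi$. Elements of $\mathcal E_\xi$ have the form $\sum_{\zeta\in W_0\xi}q_\zeta(x)e^{i\langle\zeta,x\rangle}$ with $M$-valued polynomials $q_\zeta$. If $\xi$ is nonsingular, then $\mathcal E_\xi=\Psi_\xi N_\xi$.*

**(b)** *Let $\mathcal L$ be a line of couplings that contains a repulsive point. For all but countably many $k\in\mathcal L$, the following holds whenever $\mathcal E_\xi\neq0$. The point $\xi$ is nonsingular, and the inner product of $M$ pairs $N_\xi$ perfectly with $N_{\bar\xi}$. The operators on $N_\xi$ defined by*
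$$(B_\xi(\gamma,\eta)m,\tilde m)=-i\big(\partial_\eta Z_\gamma(\xi)m,\tilde m\big)\qquad(m\in N_\xi,\ \tilde m\in N_{\bar\xi})$$
*commute, and $(\Psi_\xi m,\Psi_{\bar\xi}\tilde m)=v\,((\det B_\xi)m,\tilde m)$.*

**(c)** *Let $M$ be trivial. For every $k$, each nonzero $\mathcal E_\xi$ equals $\mathbb C\phi_\xi$. For every nonsingular complex solution $\xi$ of the Bethe equations,*
$$\frac1{\operatorname{vol}D}\int_D|\phi_\xi|^2=\frac{\mathbf c(\xi)\,\mathbf c(-\xi)\,\det B_\xi}{|W_0|}. \tag{5}$$

Exceptional couplings in (b) do occur. On an interval $(0,L)$ with $\alpha^\vee=1$ and $k=-2/L$, the function $\phi_0(x)=1+kx$ is an eigenfunction. The theorems make no assertion about the string hypothesis, or about solving the equations $Z_\gamma(\xi)m=m$ by a further nested ansatz.

## 3. Reflected waves

For $w\in W$, put $\psi_w(x)=e^{i\langle\xi,w^{-1}x\rangle}J_w(\xi)$. This is a plane wave of frequency $w'\xi$. By (2),
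$$\psi_{s_jw}(x)=r_j(\langle w'\xi,\alpha_j^\circ\rangle)\,\psi_w(s_jx),\qquad \psi_{\omega w}(\omega x)=T_\omega\psi_w(x),\qquad \psi_{w[-\gamma]}=\psi_wZ_\gamma. \tag{6}$$

Call a function of the form
$$g(x)=e^{i\langle\zeta,x\rangle}m+e^{i\langle\zeta,s_jx\rangle}r_j(\langle\zeta,\alpha_j^\circ\rangle)m$$
a *$j$-pair*. Thus $(\psi_w+\psi_{s_jw})m$ is always a $j$-pair.

If $m\in N_\xi$, then $\psi_wm$ depends only on $w'$. It follows that $\Psi_\xi m$ is $\Omega$-equivariant and is a sum of $j$-pairs for every $j$.

**Lemma 1.**

(i) *In the continuum, suppose $u=\langle\zeta,\alpha_j^\vee\rangle\ne ik_j$. Then $e^{i\langle\zeta,x\rangle}m+e^{i\langle\zeta,s_jx\rangle}\tilde m$ satisfies (1) on $A_j$ if and only if $\tilde m=r_j(u)m$.*

(ii) *On the lattice, let $g$ be a sum of $j$-pairs, and suppose $s_jx=x-l\alpha_j^\circ$. Then the values $g_p=g(x-p\alpha_j^\circ)$ satisfy*
$$(1-E_j)(g_0+g_l)=0,\qquad E_j(g_1+g_l)=t_jE_j(g_0+g_{l-1}).$$

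*Proof.* (i) The two conditions read $(1-E_j)(m+\tilde m)=0$ and $iuE_j(m-\tilde m)=k_jE_j(m+\tilde m)$. Solving them gives $\tilde m=r_j(u)m$.

(ii) For a single pair, $g_p=e^{i\langle\zeta,x\rangle}(z^p+z^{l-p}r_j)m$ with $z=e^{-i\langle\zeta,\alpha_j^\circ\rangle}$. The first identity holds because $r_j=-1$ on $\ker E_j$. The second follows from $(1-t_jz)b_j=t_j-z$. ∎

In particular, in the continuum, $\Psi_\xi N_\xi\subset\mathcal E_\xi$ for nonsingular $\xi$.

**Lemma 2.** *Let $w=\omega s_{j_\ell}\cdots s_{j_1}$ be a reduced expression. Then*
$$J_w(\xi)=T_\omega\,r_{j_\ell}(\langle\xi,\beta_\ell^\circ\rangle)\cdots r_{j_1}(\langle\xi,\beta_1^\circ\rangle)\qquad\text{with all }\beta_p\in I(w).$$
*For $x,y\in\bar A$ and $\beta\in I(w)$,*
$$\langle\beta,\,w^{-1}x-y\rangle\le0. \tag{7}$$
*The set $I(w)$ lies in an open half-space. Moreover $\ell(w)\le C(1+|w^{-1}x-y|)$, with $C$ independent of $w,x,y$.*

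*Proof.* Let $a_j$ be the affine root that vanishes on $A_j$ and is positive on $A$. Iterating (2) gives the product, where $\beta_p$ is the gradient of $a_{j_p}\circ s_{j_{p-1}}\cdots s_{j_1}$. For a reduced expression, these are exactly the affine roots that are positive on $A$ and negative on $w^{-1}A$.

Each such root $a$ satisfies $a(w^{-1}x)\le0\le a(y)$, which gives (7). The inequality is strict for $x,y\in A$, which gives the half-space. Finally, each of the $\ell(w)$ separating hyperplanes meets the segment from $y$ to $w^{-1}x$. ∎

## 4. The Gaudin matrix and Poisson summation

In this section we assume the repulsive case. Fix $\xi\in\Xi$ and write $B=B_\xi$ and $\Pi=\Pi_\xi$.

**Proposition 3.** *$B$ extends to a symmetric bilinear form on $V$. Its values are commuting self-adjoint operators on $N_\xi$, and $B(\eta,\eta)\ge|\eta|^2\Pi$.*

*Proof. Symmetry and positivity.* Define a function that is constant on each alcove by
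$$\Theta_\eta(x)=-i\,\Pi\,J_w(\xi)^{-1}\,\partial_\eta J_w(\xi)\,\Pi\qquad(x\in w^{-1}A).$$
It is well defined because $J_{\omega w}=T_\omega J_w$. We have $J_{w[-\gamma]}=e^{-i\langle\xi,\gamma\rangle}J_wZ_\gamma$ identically in $\xi$, and $Z_\gamma\Pi=\Pi Z_\gamma=\Pi$ at our point. The product rule therefore gives
$$\Theta_\eta(x+\gamma)-\Theta_\eta(x)=B(\gamma,\eta)-\langle\gamma,\eta\rangle\Pi.$$
So $B$ is additive in $\gamma$ and extends bilinearly. Moreover, the function
$$x\longmapsto\Theta_\eta(x)+\langle x,\eta\rangle\Pi-B(x,\eta) \tag{8}$$
is $\Gamma$-periodic.

Now cross the wall $F$ from $w^{-1}A$ to $(s_jw)^{-1}A$. Put $\beta=(w')^{-1}\alpha_j$. The unit normal in the direction of crossing is $\nu_F=-\beta/|\beta|$. Since $J_{s_jw}=r_j(\langle\xi,\beta^\circ\rangle)J_w$, the jump of $\Theta_\eta$ is $\langle\eta,\nu_F\rangle Q_F$, where
$$Q_F=|\beta^\circ|\,\sigma_j(\langle\xi,\beta^\circ\rangle)\;\Pi J_w^*E_jJ_w\Pi\ \ge0.$$

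The distributional derivative of (8) in a direction $y$ has integral zero over $V/\Gamma$. Hence
$$B(y,\eta)=\langle y,\eta\rangle\Pi+\sum_F\frac{\operatorname{area}(F)}{\operatorname{vol}(V/\Gamma)}\,\langle y,\nu_F\rangle\langle\eta,\nu_F\rangle\,Q_F,$$
where $F$ runs over the finitely many images of alcove walls in $V/\Gamma$. This proves symmetry, self-adjointness and the lower bound.

*Commutativity.* Let $\gamma_1,\dots,\gamma_n$ be a basis of $\Gamma$. For $\zeta\in\Xi$ near $\xi$, let $P(\zeta)$ be the product of the Riesz projections of the commuting unitaries $Z_{\gamma_l}(\zeta)$ for a small fixed circle around $1$. This is a smooth family of orthogonal projections with $P(\xi)=\Pi$.

Put $\Phi_{\gamma_l}(\zeta)=-i\log Z_{\gamma_l}(\zeta)$ on the range of $P(\zeta)$, and $0$ on its complement. Extend linearly to $\Phi_y$, $y\in V$. These operators are smooth in $\zeta$ and self-adjoint, and they commute for each fixed $\zeta$. They satisfy
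$$\Phi_y(\xi)=0,\qquad\Phi_y=P\Phi_yP,\qquad(Z_\gamma-1)P=e^{i\Phi_\gamma}-1.$$
The first two identities give $\partial_\eta\Phi_y(\xi)=\Pi\,\partial_\eta\Phi_y(\xi)\,\Pi$. Differentiate the third at $\xi$ and multiply by $\Pi$ on both sides. This yields
$$\Phi_y(\xi+\eta)=B(y,\eta)+O(|\eta|^2). \tag{9}$$

Hence $[B(y_1,\eta),B(y_2,\eta)]=0$ for all $y_1,y_2,\eta$. By polarization, for fixed $y$, the trilinear map
$$(\eta_1,\eta_2,\eta_3)\longmapsto[B(\eta_1,\eta_2),B(y,\eta_3)]$$
is antisymmetric in $\eta_2,\eta_3$. It is also symmetric in $\eta_1,\eta_2$. So a cyclic permutation of its arguments changes its sign. That permutation has order three, so the map is zero. ∎

Thus $N_\xi$ has an orthonormal basis on each vector of which $B$ acts as a real symmetric matrix $\ge1$. In particular $\det B_\xi\ge1$. Put
$$G_\xi=(\det B_\xi)^{-1}\Pi_\xi,$$
with $G_\xi=0$ if $N_\xi=0$.

Differentiating the second identity in (3) and applying the projections gives $B_{w\xi}(w\gamma,w\eta)J_w(\xi)=J_w(\xi)B_\xi(\gamma,\eta)$. Hence
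$$G_{w\xi}J_w(\xi)=J_w(\xi)G_\xi\qquad(w\in W_0). \tag{10}$$
In particular, $\det B_\xi$ preserves $M_\xi$.

**Proposition 4 (operator Poisson summation).** *The set $\{\xi:N_\xi\ne0\}$ is closed and discrete. The operators*
$$\vartheta_\varepsilon(\xi)=\sum_{\gamma\in\Gamma}e^{-\varepsilon^2|\gamma|^2/2}Z_\gamma(\xi)$$
*are positive, and for every $h\in C_c(\Xi)$,*
$$\lim_{\varepsilon\to0}\int_\Xi h\,\vartheta_\varepsilon\,d\mu=\frac1v\sum_{\xi\in\Xi}h(\xi)\,G_\xi.$$

*Proof.* Consider a joint eigenvector on which $Z_\gamma=e^{i\langle\varphi,\gamma\rangle}$. By classical Poisson summation, $\vartheta_\varepsilon$ acts on it by
$$\frac{(2\pi)^{n/2}}{\varepsilon^n\operatorname{vol}(V/\Gamma)}\sum_{\lambda\in2\pi\Gamma^*}e^{-|\varphi-\lambda|^2/2\varepsilon^2}>0. \tag{11}$$

By a partition of unity, it suffices to work in a small neighbourhood of one point $\xi$. We use $P$ and $\Phi$ from the preceding proof, with $P=0$ if $N_\xi=0$. Put $|\Phi|^2=\sum_l\Phi_{y_l}^2$ for an orthonormal basis $y_l$ of $V$.

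Proposition 3 gives $\sum_lB(y_l,\eta)^2\ge|\eta|^2\Pi$. Since $P(\xi+\eta)=\Pi+O(|\eta|)$, it follows from (9) that, for small $\eta$,
$$|\Phi(\xi+\eta)|^2\ge\tfrac12|\eta|^2\,P(\xi+\eta). \tag{12}$$
So $N_{\xi+\eta}=0$ for small $\eta\neq0$. This proves the first assertion.

On the range of $1-P$, the joint eigenvalues stay away from the trivial character of $\Gamma$. By (11), uniformly near $\xi$,
$$\vartheta_\varepsilon=\frac{(2\pi)^{n/2}}{\varepsilon^n\operatorname{vol}(V/\Gamma)}\,e^{-|\Phi|^2/2\varepsilon^2}P+o(1).$$
In both models $d\mu=\operatorname{vol}(V/\Gamma)\,v^{-1}(2\pi)^{-n}d\zeta$. Substitute $\zeta=\xi+\varepsilon\eta$. By (9), (12) and dominated convergence, the integral tends to
$$\frac{h(\xi)}{v\,(2\pi)^{n/2}}\int_V\exp\Big(-\frac12\sum_lB(y_l,\eta)^2\Big)\Pi\,d\eta=\frac{h(\xi)}v\,G_\xi.$$
The last integral is an ordinary Gaussian integral on each joint eigenvector of $B$. ∎

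Choose representatives $\xi$ for $\Xi/W_0$. For each, choose an orthonormal basis of $M_\xi$ consisting of eigenvectors $m$ of $\det B_\xi$, with eigenvalues $\lambda_m$. Put
$$e_{\xi,m}=(v|S_\xi|\lambda_m)^{-1/2}\,\Psi_\xi m.$$
Theorem A is the assertion that these functions form an orthonormal basis of $\mathcal H$.

**Corollary 5.** *For $W_0$-invariant $h\in C_c(\Xi)$,*
$$\lim_{\varepsilon\to0}\sum_{w\in W_0}\sum_{\gamma\in\Gamma}e^{-\varepsilon^2|\gamma|^2/2}\int_\Xi h(\xi)\,\psi_{w[-\gamma]}(x)\,e^{-i\langle\xi,y\rangle}d\mu=\sum_{\xi,m}h(\xi)\,e_{\xi,m}(x)\,e_{\xi,m}(y)^*. \tag{13}$$

*Proof.* By (6), the expression under the limit is $\int h(\xi)\Psi_\xi(x)\vartheta_\varepsilon(\xi)e^{-i\langle\xi,y\rangle}d\mu$. By Proposition 4 it tends to
$$\frac1v\sum_{\xi\in\Xi}h(\xi)\,\Psi_\xi(x)\,G_\xi\,e^{-i\langle\xi,y\rangle}.$$
By (3) and (10), the orbit of $\xi$ contributes $h(\xi)(v|S_\xi|)^{-1}\Psi_\xi(x)G_\xi\Psi_\xi(y)^*$. Finally, $\Psi_\xi J_w(\xi)=\Psi_\xi$ for $w\in S_\xi$, so $\Psi_\xi$ kills the orthogonal complement of $M_\xi$ in $N_\xi$. ∎

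We will also use the following observation.

**Lemma 6.** *Let $e_a$ be linearly independent vectors in a finite-dimensional Hilbert space, with $f=\sum_a(f,e_a)e_a$ for all $f$. Then they form an orthonormal basis.*

*Proof.* They span the space. Take $f=e_b$ and compare coefficients. ∎

## 5. Proof of Theorem A on the lattice

*Step 1: the sum over images.* Let $x,y\in\Lambda$ and $w\in W$. With $z=e^{-iu}$,
$$r_j(u)=-1+\frac{1-z}{1-t_jz}\,(1+T_j).$$
This is a power series in $z$, absolutely convergent for $|z|\le1$, with constant term $T_j$.

By Lemma 2, $J_w(\xi)$ is therefore an absolutely convergent series in the functions $e^{-i\langle\xi,\nu\rangle}$, where $\nu$ ranges over nonnegative integer combinations of the $\beta^\circ$ with $\beta\in I(w)$. Its constant term is $T_w$, because $I(w)$ lies in an open half-space.

If $w^{-1}x-y$ equals such a $\nu$, then (7) gives $|\nu|^2=\langle\nu,w^{-1}x-y\rangle\le0$, so $\nu=0$. Hence
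$$\int_\Xi\psi_w(x)e^{-i\langle\xi,y\rangle}d\mu=\begin{cases}T_w&\text{if }x=wy,\\0&\text{otherwise.}\end{cases}$$
Taking $h=1$ in (13), we obtain
$$\sum_{\xi,m}e_{\xi,m}(x)\,e_{\xi,m}(y)^*=\delta_{xy}\sum_{w\in W_x}T_w. \tag{14}$$

The group $W_x$ is generated by $\Omega\cap W_x$ and the $s_j$ that fix $x$. So the sum $Y=\sum_{w\in W_x}T_w$ is self-adjoint and satisfies $T_wY=t_wY$ for $w\in W_x$. It is therefore $W_x(t)$ times the orthogonal projection onto $M^x$.

Taking $x=y$ in (14) shows that $e_{\xi,m}(x)\in M^x$, so $e_{\xi,m}\in\mathcal H$. Then (14) says that $f=\sum(f,e_{\xi,m})e_{\xi,m}$ for all $f\in\mathcal H$.

*Step 2: linear independence.* Regard $g=\sum_\xi\Psi_\xi m_\xi$, with $m_\xi\in M_\xi$, as a function on all of $X$. Suppose it vanishes on $\Lambda$. By equivariance it vanishes on $X\cap\bar A$.

Suppose $g\ne0$. Fix $x_0\in A$ and choose $y\in X$ nearest to $x_0$ with $g(y)\neq0$. The hyperplane of some wall $A_j$ strictly separates $y$ from $x_0$. Put $x=s_jy$. Then $y=x-l\alpha_j^\circ$ with $l\ge1$, and $|x-x_0|<|y-x_0|$.

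By convexity, the points $x-p\alpha_j^\circ$ with $0\le p<l$ are all nearer to $x_0$ than $y$ is. So $g_0=\dots=g_{l-1}=0$ in the notation of Lemma 1(ii). That lemma forces $g_l=0$, including when $l=1$. This contradicts $g(y)\ne0$.

Thus $g=0$ on $X$. The coefficient of the character $e^{i\langle\xi,\cdot\rangle}$ in $g$ is $|S_\xi|m_\xi$, so every $m_\xi$ is zero. Lemma 6 completes the proof. ∎

## 6. The continuum

### Proof of Theorem B

Put
$$g_w(\tau,z)=(2\pi)^{-n}\int_{V+i\eta}e^{-\tau\langle\xi,\xi\rangle+i\langle\xi,z\rangle}J_w(\xi)\,d\xi,$$
where $\eta$ belongs to the convex set
$$C_w=\{\eta\in V:\ \langle\eta,\beta^\vee\rangle\le-2\kappa\ \text{ for all }\beta\in I(w)\}.$$
This set is nonempty by Lemma 2. For $\operatorname{Im}u\le-2\kappa$ we have $\|r_j(u)\|\le3$. So $J_w$ is holomorphic near $V+iC_w$ and bounded there by $3^{\ell(w)}$. By Cauchy's theorem, $g_w$ does not depend on $\eta$. If all $k_j>0$, then $r_j$ is holomorphic and bounded on $\operatorname{Im}u\le0$, so the contour can also be moved to $\eta=0$.

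Only finitely many sets $I(w)$ occur, so we may assume $|\eta_w|\le C_1$ for all $w$. Let $z=w^{-1}x-y$ with $x,y\in\bar A$. By (7), $\eta_w+z/2\tau$ lies in $C_w$. Integrating over this contour gives
$$\|g_w(\tau,z)\|\le(4\pi\tau)^{-n/2}\,e^{C_1^2\tau}\,3^{C(1+|z|)}\,e^{-|z|^2/4\tau}. \tag{15}$$

Derivatives in $z$ and $\tau$ insert polynomials in $\xi$ into the integral. They obey the same bound with an extra polynomial factor in $|z|$, locally uniformly in $\tau>0$. The number of $w$ with $|w^{-1}x-y|\le\rho$ is $O(1+\rho^n)$. Hence (4) converges absolutely and locally uniformly, with all derivatives, on $(0,\infty)\times\bar A\times\bar A$.

Each term solves the heat equation in $x$, and the sum is $\Omega$-equivariant by (6). To check the boundary condition on $A_j$, group the terms in pairs $\{w,s_jw\}$ with $\ell(s_jw)>\ell(w)$. Then $I(w)\subset I(s_jw)$, so both terms can be integrated over the same contour. The combined integrand is a $j$-pair in $x$, and it satisfies (1) by Lemma 1.

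Let $f\in C_c^\infty(D;M)$ and put $F(\tau,x)=\int_DK_\tau(x,y)f(y)\,dy$. We have shown that $F(\tau)\in\operatorname{Dom}H$ and $\partial_\tau F=-HF$.

The term $w=1$ is the Euclidean heat kernel. For $w\ne1$, $x\in D$ and $y\in\operatorname{supp}f$, we have $|w^{-1}x-y|\ge\operatorname{dist}(\operatorname{supp}f,\partial D)>0$. By (15), the sum of these terms tends to zero uniformly as $\tau\to0$. Thus $F(\tau)\to f$ in $\mathcal H$, and so $F(\tau)=e^{-\tau H}f$. General $f$ follow by density. ∎

### Proof of Theorem A in the continuum

Take $\eta_w=0$. For each $\tau>0$, the operators
$$\int_Ve^{-\tau|\xi|^2}\vartheta_\varepsilon\,d\mu=\sum_\gamma e^{-\varepsilon^2|\gamma|^2/2}\,g_{[-\gamma]}(\tau,\gamma)$$
are bounded uniformly in $\varepsilon$, by (15). Apply this with $\tau/2$ in place of $\tau$, and use $\vartheta_\varepsilon\ge0$. It follows that
$$\int_{|\xi|>\rho}e^{-\tau|\xi|^2}\operatorname{tr}\vartheta_\varepsilon\,d\mu=O(e^{-\tau\rho^2/2})$$
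uniformly in $\varepsilon$. By Proposition 4, also $\sum_\xi e^{-\tau|\xi|^2}\operatorname{tr}G_\xi<\infty$.

Since $\|\Psi_\xi(x)\|\le|W_0|$, identity (13) therefore extends to $h=e^{-\tau|\xi|^2}$. Its left side is then (4). So
$$K_\tau(x,y)=\sum_{\xi,m}e^{-\tau|\xi|^2}\,e_{\xi,m}(x)\,e_{\xi,m}(y)^*,$$
with uniform convergence.

By Lemma 1, each $e_{\xi,m}$ is an eigenfunction of $H$ with eigenvalue $|\xi|^2$. Applying $e^{-\tau H}$ to $f\in\ker(H-E)$ gives
$$f=\sum_{|\xi|^2=E}\sum_m(f,e_{\xi,m})\,e_{\xi,m}.$$
The $e_{\xi,m}$ are linearly independent, because distinct exponentials are independent on $D$. By Lemma 6, those with $|\xi|^2=E$ form an orthonormal basis of $\ker(H-E)$. These eigenspaces span $\mathcal H$, since $H$ has compact resolvent. ∎

## 7. Proof of Theorem C

We use standard invariant theory of reflection groups; see [St]. The algebra $\mathcal I$ is a polynomial algebra on generators $p_1,\dots,p_n$, which identify $V_{\mathbb C}/W_0$ with $\mathbb C^n$. An invariant entire function is an entire function of these generators.

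The ideal of $\mathbb C[V]$ generated by the $p_l-p_l(\xi)$ has codimension $|W_0|$ and zero set $W_0\xi$. So the solutions of the system $\hat pf=p(\xi)f$ on $A$ are exponential polynomials with frequencies in $W_0\xi$. Their coefficients are constant when $\xi$ lies on no root hyperplane.

### Part (a)

Let $p\in\mathcal I$. Both $p(-i\nabla_x)$ and $p(i\nabla_y)$ multiply every integrand in (4) by $p(\xi)$. Hence, for $g,h\in C_c^\infty(D;M)$,
$$(e^{-\tau H}\hat pg,\,h)=(e^{-\tau H}g,\,\hat ph).$$
By uniqueness of Laplace transforms, the same identity holds with $e^{-\tau H}$ replaced by any eigenprojection $P_E$ of $H$. Thus $\hat pP_Eg=P_E\hat pg$ on $D$. This extends to $A$, because eigenfunctions are real-analytic there.

The projection $P_E$ maps the test functions onto the finite-dimensional space $\ker(H-E)$. So $\hat p$ preserves that space. It is symmetric there, since
$$(\hat pP_Eg,P_Eh)=(P_E\hat pg,h)=(P_Eg,\hat ph)=(P_Eg,\hat pP_Eh).$$
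Diagonalizing the commuting operators $\hat p_l$ on each eigenspace gives the orthogonal decomposition. Their eigenvalues $p_l(\xi)$ are real, so $\bar\xi\in W_0\xi$.

Now let $\xi$ be nonsingular and $f\in\mathcal E_\xi$. Then $f$ is a sum of plane waves with frequencies in $W_0\xi$, and it satisfies (1).

Two frequencies $\zeta,\tilde\zeta$ give proportional exponentials on $A_j$ only if $\zeta-\tilde\zeta\in\mathbb C\alpha_j$. As $\langle\zeta,\zeta\rangle=\langle\tilde\zeta,\tilde\zeta\rangle$, this forces $\tilde\zeta\in\{\zeta,s_j'\zeta\}$. So the boundary condition on $A_j$ holds separately for each such pair of waves.

Let $m$ be the coefficient of $e^{i\langle\xi,x\rangle}$ in $f$. We claim that for every $w\in W$, the wave of frequency $w'\xi$ in $f$ is $\psi_wm$. This holds for $w=1$. It passes from $w$ to $s_jw$ by Lemma 1(i), and from $w$ to $\omega w$ by equivariance. Taking $w=[-\gamma]$ gives $m\in N_\xi$, and taking $w\in W_0$ gives $f=\Psi_\xi m$. The reverse inclusion was noted after Lemma 1. ∎

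### Analytic dependence on the coupling

Parametrize a line of couplings affinely as $k(s)$, $s\in\mathbb R$.

**Lemma 7.** *There are real-analytic maps $f_\nu:\mathbb R\to\mathcal H$, forming an orthonormal basis for every $s$, and $W_0$-orbits $O_\nu(s)\subset V_{\mathbb C}$, with the following properties. At coupling $k(s)$ we have $f_\nu(s)\in\mathcal E_\xi$ for $\xi\in O_\nu(s)$. For each $p\in\mathcal I$, the function $s\mapsto p(O_\nu(s))$ is real-analytic.*

*Proof.* The operators $H(s)$ form a self-adjoint holomorphic family of type (B) with compact resolvent. By the Kato–Rellich theorem [Ka, Ch. VII, Thm. 3.9 and Rem. 4.22], such a family has a complete orthonormal system of eigenvectors that are real-analytic on $\mathbb R$, as are their eigenvalues.

Group together the branches whose eigenvalue functions are identical. Each group $f_1,\dots,f_d$ is finite. Outside a countable set of $s$ it spans a full eigenspace, on which the $\hat p$ act as commuting Hermitian operators by the proof of (a).

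Given $s_0$, choose test functions $g_1,\dots,g_d$ such that the matrix with entries $(f_a(s),g_b)$ is invertible near $s_0$. The equations
$$\sum_eL_p(s)_{ea}\,(f_e(s),g_b)=(f_a(s),\hat pg_b)$$
define a matrix $L_p(s)$ that is analytic near $s_0$. Outside the countable set, $\hat pf_a=\sum_e(L_p)_{ea}f_e$. By continuity in the sense of distributions, this holds for all $s$ near $s_0$. So on all of $\mathbb R$, the $\hat p$ act on the span of the group by analytic, commuting, Hermitian matrices.

Diagonalize $L_{p_1}(s)$ analytically by Rellich's theorem for Hermitian matrices, and again group identical eigenvalue functions. The other matrices preserve the resulting subspaces for generic $s$, hence for all $s$. Repeat with $p_2,\dots,p_n$. ∎

### Part (b)

Apply Lemma 7 to $\mathcal L$. The polynomial $d_k$ is $W_0$-invariant, so $s\mapsto d_{k(s)}(O_\nu(s))$ is analytic. At repulsive couplings, Theorem A shows that $O_\nu(s)$ is real and avoids the root hyperplanes, so this function is nonzero there. Its zeros are therefore discrete.

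Discard these zeros, for all $\nu$. Also discard the points where two non-identical functions $O_\nu$ meet. Only countably many $s$ have been removed.

Fix a maximal set $f_1,\dots,f_d$ of branches with the same orbit function $O(s)$. Extend the $f_a$ and the functions $p_l(O(s))$ holomorphically to a connected neighbourhood $U=\bar U$ of $\mathbb R$, where the bar denotes complex conjugation. The equations $\hat pf_a=p(O(s))f_a$ persist on $U$. The set
$$\tilde U=\{(s,\xi):\ s\in U,\ \xi\in O(s),\ d_{k(s)}(\xi)\neq0\}$$
is a finite unramified cover of $U$ minus a discrete set.

On $\tilde U$, let $m_a$ be the coefficient of $e^{i\langle\xi,x\rangle}$ in $f_a(s)$, and let $\tilde m_a$ be the coefficient of $e^{i\langle\bar\xi,x\rangle}$ in $f_a(\bar s)$. The matrices with entries
$$(m_a,\tilde m_b)\qquad\text{and}\qquad-i\big(\partial_\eta Z_\gamma(\xi)m_a,\tilde m_b\big)$$
are holomorphic on $\tilde U$. Wherever the first is invertible, they determine the matrix of $B_\xi(\gamma,\eta)$ in the basis $m_a$.

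Every component of $\tilde U$ contains an arc lying over an interval of repulsive couplings. On that arc $\tilde m_a=m_a$, and the first matrix is invertible. By Proposition 3 and Theorem A, on that arc $B_\xi$ is bilinear with commuting values, and
$$\delta_{ab}=v\big((\det B_\xi)m_a,\tilde m_b\big).$$
By the identity theorem, these assertions hold on $\tilde U$ outside a discrete set. Discard the corresponding countably many $s$, for every group of branches.

For the remaining real $s$, the $f_a(s)$ form an orthonormal basis of $\mathcal E_\xi=\mathcal E_{\bar\xi}$. By (a), $f_a=\Psi_\xi m_a=\Psi_{\bar\xi}\tilde m_a$, and the $m_a$ and $\tilde m_a$ are bases of $N_\xi$ and $N_{\bar\xi}$. This proves (b). ∎

### Part (c)

The function $\phi_\xi(x)$ is an alternating entire function of $\xi$ divided by $\prod_{\alpha>0}\langle\xi,\alpha^\vee\rangle$. It is therefore an entire function of $x$, $k$ and $p_1(\xi),\dots,p_n(\xi)$. Comparing degrees at $x=0$ gives $\phi_\xi(0)=1$, so $\phi_\xi$ is never the zero function.

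Join the given coupling to a repulsive one by a line, and apply Lemma 7. The map $s\mapsto\phi_{O_\nu(s)}\in L^2(D)$ is real-analytic. By Theorem A, the identity
$$\phi_{O_\nu(s)}=\big(\phi_{O_\nu(s)},f_\nu(s)\big)\,f_\nu(s)$$
holds on an interval of repulsive couplings. Hence it holds for all $s$. Each $\mathcal E_\xi$ is spanned by the $f_\nu(s)$ that it contains, so each nonzero $\mathcal E_\xi$ equals $\mathbb C\phi_\xi$.

Since $v=|W_0|\operatorname{vol}D$, Theorem A gives (5) at repulsive couplings. The right side of (5) is a $W_0$-invariant rational function of $(\xi,k)$ whose denominator divides a power of $d_k$. After multiplication by that power, both sides are real-analytic in $s$ along each branch. So they agree for all $s$. By (a), every nonsingular solution of the Bethe equations lies on some branch. ∎

## 8. The scalar conjectures, cubature and orbit functions

Let $M$ be trivial, and suppose the parameters depend only on root length, so that we may write $b_\alpha$ and $\sigma_\alpha$. Counting the separating hyperplanes in Lemma 2 gives
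$$Z_\gamma(\xi)=e^{i\langle\xi,\gamma\rangle}\prod_{\alpha\in R^+}b_\alpha(\langle\xi,\alpha^\circ\rangle)^{-\langle\alpha,\gamma\rangle/c},$$
and hence
$$B_\xi=\mathrm{id}+\frac1c\sum_{\alpha\in R^+}\sigma_\alpha(\langle\xi,\alpha^\circ\rangle)\;\alpha\otimes\alpha^\circ.$$
This is the Hessian of the Yang–Yang function, normalized so that its free part is the identity.

**Emsiz's conjecture.** Let $R$ span $V$, take $c=1$, and let $\Gamma$ be the coroot lattice. For $k>0$, Theorem A and (5) are exactly the orthogonality and the norm formula conjectured in [E, §2].

**The conjecture of van Diejen and Emsiz.** On the lattice, put
$$C(\xi)=\prod_{\alpha\in R^+}\frac{1-t_\alpha e^{-i\langle\xi,\alpha^\circ\rangle}}{1-e^{-i\langle\xi,\alpha^\circ\rangle}},\qquad \mathcal P_x(\xi)=\sum_{w\in W_0}C(w\xi)e^{i\langle w\xi,x\rangle}=C(\xi)\Psi_\xi(x).$$
Then $\mathcal P_x$ is the Hall–Littlewood polynomial, or Macdonald spherical function, of the root system $R^\circ=\{\alpha^\circ\}$.

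Let $X$ be the weight lattice of $R^\circ$. Call $\xi$ regular if no $\langle\xi,\alpha^\circ\rangle$ lies in $2\pi\mathbb Z$. Regular points then have $S_\xi=1$. For regular Bethe roots $\xi,\zeta\in\Xi/W_0$, Theorem A reads
$$\sum_{x\in\Lambda}\frac{\mathcal P_x(\xi)\,\overline{\mathcal P_x(\zeta)}}{W_x(t)}=\delta_{\xi\zeta}\,[X:\Gamma]\,|C(\xi)|^2\det B_\xi. \tag{16}$$
When $\Gamma$ is generated by the $c\alpha^\vee$, this is the conjecture of [DE1, §8], up to the normalization of the weights. It also covers both families in [DEZ]. In type A it is the theorem of [D2].

**Cubature.** The type A Hall–Littlewood cubature rule of [DE3], whose weights were computed in [D2], extends to all the lattice data above.

**Corollary 8.** *Let $\Sigma\subset\Xi$ be the finite set of Bethe roots. Let $f$ be a linear combination of functions $e^{i\langle\xi,\lambda\rangle}$, where $\lambda\in X$ satisfies $|\langle\lambda,\gamma\rangle|<|\gamma|^2$ for all nonzero $\gamma\in\Gamma$. Then*
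$$\int_\Xi\frac{f}{|C|^2}\,d\mu=\frac1{[X:\Gamma]}\sum_{\xi\in\Sigma}\frac{f(\xi)}{|C(\xi)|^2\det B_\xi}.$$

*Proof.* By Proposition 4, it suffices to show that $e^{i\langle\xi,\lambda\rangle}|C|^{-2}Z_\gamma$ has mean zero for $\gamma\ne0$. Let $\alpha$ be a root with $l=\langle\alpha,\gamma\rangle/c>0$, and put $z=e^{i\langle\xi,\alpha^\circ\rangle}$. The factors belonging to $\pm\alpha$ multiply to
$$\frac{(1-z)^2}{(1-t_\alpha z)^2}\Big(\frac{t_\alpha-z}{1-t_\alpha z}\Big)^{l-1},$$
which is a power series in $z$. The factors belonging to the other roots have frequencies orthogonal to $\gamma$. So every frequency $\nu$ of the whole function satisfies $\langle\nu,\gamma\rangle\ge\langle\lambda+\gamma,\gamma\rangle>0$. ∎

**Dual-root lattices.** Let $R^\circ$ have weight lattice $P$, coroot lattice $Q^\vee$, Coxeter number $h$ and half-sum of positive roots $\varrho$. Take $R=(R^\circ)^\vee$, $X=P$ and $\Gamma=cP$ with $c\in\mathbb N$. Then $W$ is the extended dual affine Weyl group of [HM], scaled by $c$.

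Consider the one-dimensional module $T_j=t_j=0$, $T_\omega=\det\omega'$. Then $\Psi_\xi(x)$ is, up to a phase, the antisymmetric orbit function with label $x+\varrho$, and $Z_\gamma(\xi)=e^{i(1+h/c)\langle\xi,\gamma\rangle}$. The Bethe roots form the refined dual-root lattice $\frac{2\pi}{c+h}Q^\vee$, and $v\det B_\xi=(c+h)^n$. So Theorem A reduces to the antisymmetric transform of [HM], including the equality of the numbers of points and labels.

For the trivial module at the boundary value $t=1$, the function $\Psi_\xi$ becomes the symmetric orbit function, and the Bethe equations become $\xi\in\frac{2\pi}{c}Q^\vee$. Thus (16), with $\Gamma=cP$, is the Hall–Littlewood deformation of the dual-root lattice transform.
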